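\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Thin critical sets]{On smooth maps with thin critical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Andrica and Funar on maps $M^m\to N^n$ with finitely many critical points to critical sets of positive dimension, and we find the exact dimension up to which this is possible. When $m-n\neq4$, such maps are limits of topological bundle projections. When $m-n\le 3$, we characterize their source manifolds up to diffeomorphism. A critical set of length zero can be replaced by a single point, even when $m-n=4$ if the fibres are simply connected. Finally, the description of the source as the connected sum of a smooth bundle and a homotopy sphere fails in higher codimension.
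\end{abstract}

\subjclass[2020]{57R45, 58K05, 57R55, 57N65}

\maketitle

\section{Introduction}

Given closed manifolds $M^m$ and $N^n$, write $\varphi(M,N)$ for the least number of critical points of a smooth map $M\to N$, and call $k=m-n$ the codimension. Andrica and Funar \cite{AF} showed that for $k\le 3$, apart from a few pairs $(m,n)$, the finiteness of $\varphi(M,N)$ forces $M$ to be the connected sum of a smooth fibre bundle over $N$ with a homotopy sphere. In particular $\varphi(M,N)\le1$. Isolated singularities of codimension $3$ which are not cone-like were treated in \cite{F1}. An extension to cone-like singularities with $m\le 2n-1$ is stated in \cite{F2}, and we comment on it below. For $k\le 2$, the local structure of maps with small critical sets was studied by Church and Timourian \cite{Ch,CT1,CT2}.

We show here that the critical set $C(f)$ may be much larger than a finite set. Let $\Hm^s$ be the Hausdorff measure and $d\geq 0$ an integer. Call a smooth map $f:M\to N$ \emph{$d$-thin} if $\Hm^{d+1}(C(f))=0$ and $C(f)$ meets each fibre in a totally disconnected set. For $d=0$ the second condition follows from the first. Put
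\[
d(m,n)=\begin{cases}2n-m-1,& k\notin\{1,3,7\},\\ 2n-m-3,& k\in\{1,3,7\},\end{cases}
\]
except that $d(7,4)=d(15,8)=0$.

\begin{theorem}\label{main}
Let $M^m$ and $N^n$ be closed connected manifolds with $k=m-n\ge1$, and let $0\le d\le d(m,n)$.
\begin{enumerate}
\item If $k\ne4$, every $d$-thin map $f:M\to N$ is a uniform limit of projections of locally trivial topological bundles. These can be chosen to agree with $f$ outside any given neighborhood of $C(f)$.
\item If $k\le3$, a $d$-thin map $M\to N$ exists if and only if there are a smooth bundle $E\to N$ and a homeomorphism $M\to E$ which is a diffeomorphism near the $(m-d-1)$-skeleton of a smooth triangulation of $M$. For $d=0$ this means that $M$ is the connected sum of $E$ with a homotopy sphere.
\item Suppose that there is a $0$-thin map $M\to N$. If $k=4$, assume also that the components of its regular fibres are simply connected. Then $\varphi(M,N)\le1$.
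\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions \ref{bundle}, \ref{smooth}, \ref{one} and \ref{four}.
\end{proof}

The bound on $d$ is optimal, and part (2) does not extend to all codimensions.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $m>n$ and $d=d(m,n)+1\ge0$. There is a $d$-thin map from a closed manifold $M^m$ to the torus $T^n$ such that $M$ is not a topological bundle over $T^n$.
\item For every sufficiently large even $k$ there are closed manifolds $M^{2k+4}$ and $N^{k+4}$ and a map $M\to N$ with a single, cone-like, critical point, such that $M$ is not the connected sum of a smooth bundle over $N$ with a homotopy sphere.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $d=0$, $k\le3$ contains the theorem of \cite{AF} for $k\geq1$ and $m\geq5$, and it includes the pair $(5,3)$ excluded there. Neither orientability nor any tameness of the singularities is assumed.
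\item Theorem \ref{sharp}(2) contradicts the last assertion of \cite[Theorem 1.1]{F2}. The proof given there uses a lemma by which every smooth bundle projection $P\times S^{n-1}\to S^{n-1}$, with $P$ simply connected, is trivial. The disc bundles of Section \ref{examples} show that this fails. We do not use the results of \cite{F2}.
\item Our results in codimension $4$ are incomplete. We show that $f$ is a homotopy fibration (Proposition \ref{local}), but we prove neither (1), nor (3) for arbitrary fundamental groups.
\end{enumerate}
\end{remark}

Section 2 shows that the local fibres of a thin map can be nested by null-homotopic inclusions. Section 3 proves an Alexander trick for such nests, adapting an argument of Galatius and Randal-Williams \cite{GRW} for contractible manifolds. Section 4 builds a bundle out of the local fibres and identifies it with $M$. Sections 5 and 6 contain the smooth statements, and Section 7 proves Theorem \ref{sharp}.

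A \emph{ball} in a manifold is an open subset diffeomorphic to Euclidean space, and a \emph{disc} is a smooth closed disc of codimension $0$. In Sections 2--6, $f$ is $d$-thin with $0\le d\le d(m,n)$, and we put
\[ C=C(f),\qquad \Delta=f(C),\qquad c=n-d.\]
Thus $c\ge\max(3,k+1)$ and $m-d\ge5$. If $k\in\{1,3,7\}$, then $c\ge k+3$ or $n=k+1\in\{4,8\}$.

\section{Local structure of thin maps}

In this section compactness is used only through the properness of $f$.

We shall use the following form of general position. Let $S$ be closed in an $r$-manifold $W$, with $\Hm^{r-q+1}(S)=0$. Then polyhedra of dimension less than $q$ can be pushed off $S$, because in a chart the bad translations form a null set. Hence $W-S\to W$ is $(q-1)$-connected. This applies with $q=m-d$ to $C$ and with $q=c$ to $\Delta$. It also applies with $q=c$ to $f^{-1}(\Delta)$, which away from $C$ is locally $\Delta\times\R^k$.

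A \emph{tube} over a ball $U\subset N$ is a smooth codimension $0$ submanifold $Z\subset f^{-1}(U)$, closed as a subset, such that $C\cap f^{-1}(U)\subset\Int Z$ and $f|_{\partial Z}$ is a submersion. Then $f^{-1}(U)-\Int Z$ is a trivial bundle over $U$. So is $Z'-\Int Z$, if $Z'$ is a tube containing $Z$ in its interior. Over $U-\Delta$ the tube itself is a bundle. Its fibre is the \emph{regular fibre} of $Z$.

Given $y\in N$, a neighborhood $O$ of $C\cap f^{-1}(y)$ and $\delta>0$, there is a tube in $O$, over a ball about $y$, whose components have diameter less than $\delta$. Indeed, cover the compact totally disconnected set $C\cap f^{-1}(y)$ by finitely many disjoint open subsets of $O$ of diameter less than $\delta$. Take a smooth function $\rho$, supported in their union and equal to $1$ near $C\cap f^{-1}(y)$, and a regular value $a\in(0,1)$ of $\rho$ on the manifold $f^{-1}(y)-C$. For small $U$, the set $\{\rho\ge a\}\cap f^{-1}(U)$ is the required tube.

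Let $Z^0$ be a component of a tube. Its dense subset $Z^0-f^{-1}(\Delta)$ is connected and fibres over the simply connected space $U-\Delta$. So the regular fibre of $Z^0$ is non-empty and connected. It follows that $Z^0$ stays connected over every smaller ball, and then that all its fibres are non-empty and connected. Applying this to the tube $f^{-1}(U)$, we see that the components of the fibres of $f$ form a finite covering of $N$. We replace $N$ by this covering, and so \emph{assume that $f$ has connected fibres}. Let $F$ be a regular fibre of $f$.

\begin{lemma}\label{equiv}
If a component $Z^0$ of a tube has non-empty boundary, then the inclusion $P\to Z^0$ of a regular fibre is a homotopy equivalence.
\end{lemma}
\begin{proof}
There is a section $U\to\partial Z^0$. Hence $\pi_j(P)$ injects into $\pi_j(Z^0-f^{-1}(\Delta))$, and generates it together with the image of $\pi_j(U-\Delta)$. This last image dies in $Z^0$. By general position, $(Z^0,P)$ is therefore $(c-1)$-connected. In particular $\pi_1(P)=\pi_1(Z^0)$.

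Let $\Lambda$ be a local system on $Z^0$. As $c-1\ge k$, the map $H^j(Z^0;\Lambda)\to H^j(P;\Lambda)$ is bijective for $j<k$ and injective for $j=k$. Also $H^k(P;\Lambda)=0$, since $\partial P\neq\emptyset$. The same holds over every smaller ball, so the Leray sheaves $R^j(f|_{Z^0})_*\Lambda$ are constant for $j\le k$. They vanish for $j>k$, because each fibre is the union of a $k$-manifold and a compact $0$-dimensional set, and so has dimension at most $k$. The Leray spectral sequence gives $H^*(Z^0;\Lambda)=H^*(P;\Lambda)$, and Whitehead's theorem applies.
\end{proof}

Let $X$ be the set of those $y\in N$ for which $f^{-1}(y)$ is a point. Every other fibre is a non-degenerate continuum and so contains regular points. Thus $X$ is closed and $f^{-1}(X)\subset C$.

Near $y\notin X$, all components of a tube with sufficiently small components have non-empty boundary. By Lemma \ref{equiv}, a regular fibre is then a deformation retract of $f^{-1}(U)$ for all small balls $U$. A map which is a weak equivalence over a basis of open sets is a weak equivalence \cite[Theorem 6]{McC}. Consequently
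\begin{equation}\label{fib}
F\longrightarrow f^{-1}(V)\longrightarrow V
\end{equation}
is a homotopy fibre sequence for every connected open $V\subset N-X$.

\begin{lemma}\label{nopoint}
The set $X$ is empty.
\end{lemma}
\begin{proof}
Suppose that $y\in X$. Choose balls $U\subset U_1$ about $y$ and a ball $B\subset M$ with $f^{-1}(U)\subset B\subset f^{-1}(U_1)$, and take $F$ over a point of $U$. The inclusion $F\to f^{-1}(U_1)$ is null-homotopic. By general position it is injective on $\pi_j$ for $j\le c-3$. So $F$ is $(c-3)$-connected, which is absurd if $c\ge k+3$. We may thus assume $k\ge2$.

The set $B-f^{-1}(X)$ is $(m-d-2)$-connected, and $m-d-2\ge2k-1$. So $F$ is null-homotopic in $f^{-1}(U_1-X)$. By \eqref{fib}, $F$ is a homotopy retract of $\Omega(U_1-X)$, hence an $H$-space. If $k=2$, then $F$ is a torus and $c=3$. If $k\geq3$, then $F$ is a homotopy sphere, being $(k-2)$-connected. By Adams' theorem \cite{Ad} we then have $k\in\{3,7\}$, and so $n=k+1$.

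Suppose first that $n=k+1$. Put $j=3$ if $k=2$, and $j=k$ otherwise. Then $\pi_{j-1}(F)=0$ and $j\le2k-1$. Every element of $\pi_j(U-X)$ therefore lifts to $B-f^{-1}(X)$, where it vanishes. So it vanishes in $U_1-\{y\}\simeq S^k$. But almost every small round sphere about $y$ misses $X$, and $\pi_j(S^k)\ne0$. This is a contradiction.

There remains the case $k=2$, $c=3$, $n>3$. The connecting map $\pi_2(U_1-X)\to\pi_1(F)$ is onto. So there is a smooth map $\psi:\R^3\to U_1$ whose restriction to $S^2$ is an essential sphere in $U_1-X$. Translate $\psi$ by a small generic vector in $U_1\cong\R^n$. Then $\psi$ is transverse to $f$. Moreover $\{(z,x)\in\R^3\times C:\psi(z)=f(x)\}$ is $\Hm^1$-null, by Eilenberg's inequality, since $\Hm^{n+1}(\R^3\times C)=0$. The pull-back of $f$ along $\psi$ is thus a proper $0$-thin map in dimensions $(5,3)$ with connected fibres. By the previous case none of its fibres is a point. Hence $\psi(\R^3)$ misses $X$, contrary to the choice of $\psi$.
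\end{proof}

A \emph{null chain} is a sequence $P_0\subset\dots\subset P_r$ of compact smooth $k$-manifolds without closed components, each in the interior of the next, such that every component of $P_a$ is null-homotopic in $P_{a+1}$.

\begin{proposition}\label{local}
The sequence $F\to M\to N$ is a homotopy fibre sequence. Given $y\in N$, a neighborhood $O$ of $C$, $\delta>0$ and $r$, there are tubes $Z_0\subset\dots\subset Z_r\subset O$ over a ball about $y$, with components of diameter less than $\delta$, whose regular fibres form a null chain.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{fib} and Lemma \ref{nopoint}. For the second, we may assume that $\delta$ is less than the diameter of $f^{-1}(y)$, so that all components have boundary. Choose the tubes from the outside in, shrinking the ball each time, so that each component of $Z_a$ lies in a ball of $M$ contained in $Z_{a+1}$. Then apply Lemma \ref{equiv}.
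\end{proof}

\section{Automorphisms of the local fibres}

Let $\Diff_\partial(P)$ and $\Top_\partial(P)$ be the groups of diffeomorphisms and of homeomorphisms of $P$ which are the identity near $\partial P$. Inclusions of manifolds induce homomorphisms, by extension by the identity.

\begin{proposition}\label{alex}
Given $k\neq4$ and $q$, there is an $r$ such that the following holds for every null chain $P_0\subset\dots\subset P_r$ of $k$-manifolds.
\begin{enumerate}
\item If $k\le3$, the map $\pi_j\Diff_\partial(P_0)\to\pi_j\Diff_\partial(P_r)$ is zero for $j\ge1$.
\item If $k\ge5$, there is a finite disjoint union of discs $B\subset \Int P_r$ such that, for $2\le j\le q$ and $G=\Diff$ or $\Top$, the image of $\pi_jG_\partial(P_0)$ in $\pi_jG_\partial(P_r)$ lies in that of $\pi_jG_\partial(B)$. For $G=\Top$ this image is zero, by the Alexander trick.
\end{enumerate}
\end{proposition}

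\begin{proof}[Proof of (1)]
For $k\le2$ the components of $\Diff_\partial(P_0)$ are contractible \cite{Gr}. Let $k=3$. By Kneser's theorem, a finite family of disjoint spheres, including the boundary spheres, cuts $P_0$ into punctured irreducible manifolds. Each of these spheres is null-homotopic in $P_1$. So it bounds there a compact contractible manifold, which is a disc by Perelman's theorem. Any two of these discs are nested or disjoint. Their union with $P_0$ is thus a manifold $P'\subset P_1$ whose components are orientable and irreducible, with non-empty boundary. The components of $\Diff_\partial(P')$ are contractible by \cite{H1,H2}.
\end{proof}

\begin{proof}[Proof of (2)]
We treat each component of $P_r$ separately. Going down the chain, join the components of $P_a$ inside $P_{a+1}$ by $1$-handles, in the pattern of a tree. This reduces us to the case where all $P_a$ are connected.

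Put $T=P_{r-k}$ and fix a disc $B_0\subset\Int P_0$. Take a handle decomposition of $T$ with $0$-handle $B_0$, and let $Q\subset\Int T$ be the union of the handles of index at most $2$. McMillan's engulfing lemma \cite[Lemma 1]{McM} says that a polyhedron of codimension at least $3$ lies in a disc after $k$ successive null-homotopic inclusions of connected $k$-manifolds. So $Q$ lies in the interior of a disc $B\subset\Int P_r$.

For an open set $O\subset T$ containing $\partial T$, let $\Phi(O)$ be the space of smooth, respectively topological, embeddings $O\to T$ fixing the boundary, based at the inclusion. By isotopy extension, it suffices to show that $\pi_jG_\partial(P_0)\to\pi_j\Phi(T-Q)$ is zero.

Embedding calculus provides a tower of functors $\Phi\to\dots\to\Phi_s\to\Phi_{s-1}\to\dots\to\Phi_0\simeq *$ with the following two properties. See \cite{W1,GW,GK} for the smooth case and \cite{KK} for the topological case.
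\begin{enumerate}
\item[(a)] Since $T-Q$ is built on $\partial T$ with handles of index at most $k-3$, the map $\Phi(T-Q)\to\Phi_s(T-Q)$ is an isomorphism on $\pi_j$, $2\le j\le q$, for some $s$ depending only on $k$ and $q$.
\item[(b)] There is a fibration with a preferred section over the space of unordered configurations of $s$ points in $\Int T$. The homotopy fibre of $\Phi_s(O)\to\Phi_{s-1}(O)$ is, naturally in $O$, the space of its sections over the configurations in $O$ which are preferred near the diagonals and whenever a point is near $\partial T$.
\end{enumerate}

For $a<r-k$ let $X_s(a)$ be the homotopy fibre of $\Phi_s(T-B_0)\to\Phi_s(T-P_a)$. By (b), the fibre $Y_s(a)$ of $X_s(a)\to X_{s-1}(a)$ is the space of compactly supported sections over
\[
W_s(a)=\{S\subset\Int T-\Int B_0:\ |S|=s,\ S\cap\Int P_a\neq\emptyset\}.
\]
These spaces map compatibly from the index $a$ to the index $a+1$. Call a sequence of groups indexed by $a$ \emph{negligible} if every composite of $\ell$ consecutive maps is zero, with $\ell$ depending only on $k,q,s$. This property passes to subquotients and to extensions.

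We claim that $H^*_c(W_s(a);\Lambda)$ is negligible for every local system $\Lambda$ on the configuration space of $\Int T$. By the Cartan--Leray spectral sequence we may pass to ordered configurations. The diagonals have codimension at least $3$, so $\Lambda$ then extends over $(\Int T)^s$.

Let $V_s(a)\subset(\Int T-\Int B_0)^s$ consist of all tuples with an entry in $\Int P_a$. Stratify it by the pattern of equal entries. The strata are the ordered versions of the $W_i(a)$, $i\le s$, and $i=s$ occurs once. By induction on $s$, it is enough to treat $V_s(a)$.

This space is the union of $s$ open sets, all of whose intersections have the form $(\Int P_a-\Int B_0)\times R_a$. Here $R_a$ is a manifold with boundary, open in $R_{a+1}$. By Poincar\'e duality, enlarging the first factor induces on $H_c^*$ the map induced on twisted homology by
\[
(P_a,B_0)\times(R_a,\partial R_a)\longrightarrow(P_{a+1},B_0)\times(R_a,\partial R_a).
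\]
This map is zero, since $P_a\to P_{a+1}$ is homotopic, relative to $B_0$, to a map into $B_0$. The Mayer--Vietoris spectral sequence now proves the claim.

An element of $\pi_jY_s(a)$, $j\geq 2$, is a compactly supported section over $W_s(a)\times\R^j$. The successive obstructions to its vanishing lie in $H_c^{p}(W_s(a);\pi_{p+j})$, $0\le p\le ks$, the coefficients being homotopy groups of the fibre. So $\pi_jY_s(a)$ is negligible. By induction on $s$, so is $\pi_jX_s(a)$.

A class in $\pi_jG_\partial(P_0)$ gives a family in $\Phi(T-B_0)$ which is constant on $T-P_0$, hence an element of $\pi_jX_s(0)$. If $r$ is large, this element dies in some $X_s(a)$. So the class vanishes in $\Phi_s(T-B_0)$, hence in $\Phi_s(T-Q)$, and by (a) in $\Phi(T-Q)$.
\end{proof}

\section{The global structure of thin maps}

In this section $k\neq4$. We put $G=\Diff$ if $k\le3$, and $G=\Top$ if $k\geq5$.

\begin{proposition}\label{bundle}
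Let $O$ be an open neighborhood of $C$. There are a bundle $\pi:E\to N$ with fibre $F$ and a homeomorphism $h:M\to E$ such that $\pi h=f$ near $M-O$, and $\pi h$ is as close to $f$ as we wish. If $k\le3$, the bundle is smooth and $h$ is a diffeomorphism near $M-O$.
\end{proposition}

We first build $E$, together with a map from $M$ which has small point inverses. Bundles and embeddings are taken in the category $G$.

\begin{lemma}\label{model}
Let $A\neq M$ be a compact neighborhood of $C$ and let $\delta>0$. There are a bundle $\pi:E\to N$ with fibre $F$ and a continuous map $g:M\to E$ with $\pi g=f$ such that:
\begin{enumerate}
\item $g$ is an open embedding on $M-A$, and $g^{-1}(g(x))=\{x\}$ for $x\notin A$;
\item the point inverses of $g$ have diameter less than $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be given by Proposition \ref{alex} with $q=n$. We define compact neighborhoods $A=A_n\supset\dots\supset A_{c-1}$ of $C$ by descending induction. Given $A_j$, Proposition \ref{local} provides near each point of $N$ a chain of tubes $Z_0\subset\dots\subset Z_{r+1}\subset A_j$ with components of diameter less than $\delta$. We keep the triple
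\[ (Z,Z',Z'')=(Z_0,Z_r,Z_{r+1}),\]
and denote its regular fibres by $P,P',P''$. Choose finitely many compact sets $V$ whose interiors cover $N$, each contained in the base of such a triple. Call them the sets of level $j$. Then take $A_{j-1}$ so small that $A_{j-1}\cap f^{-1}(V)\subset\Int Z$ for each of them.

Take a fine triangulation of $N$ whose $(c-1)$-skeleton misses $\Delta$, and an associated handle decomposition. Let $N_j$ be the union of the handles of index at most $j$. We may assume that $N_{c-1}$ misses $\Delta$, and that for $j\ge c$ every $j$-handle lies in the interior of a set of level $j$. We construct $E$ and $g$ over a neighborhood of $N_j$, by induction, so that (1) holds with $A_j$ in place of $A$. Over $N_{c-1}$ we take the bundle $f$ itself, with $g$ the identity.

Let $H$ be a $j$-handle, $j\geq c$, with its triple of tubes. Its attaching region $H_0\cong S^{j-1}\times D^{n-j}$ is connected and meets a $0$-handle. Fix a trivialization of $Z''-\Int Z$ which respects $Z'$. Over $H_0$ the map $g$ embeds a neighborhood of the trivial bundle $f^{-1}(H_0)-\Int Z$. By isotopy extension \cite{EK},
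\[ E(Z)=\pi^{-1}(H_0)-g\bigl(f^{-1}(H_0)-Z\bigr)\]
is a bundle over $H_0$ with trivialized boundary. Looking over a point of a $0$-handle, we see that its fibre is $P$. So it is classified by an element of $\pi_{j-2}G_\partial(P)$. Here $j-2\ge1$, and $j-2\geq 4$ if $k\geq5$. By Proposition \ref{alex}, the corresponding bundle $E(Z')$ is isomorphic to $P'\times H_0$ relative to its boundary. We can therefore extend $E$ over $H$ as
\[ \bigl(f^{-1}(H)-\Int Z'\bigr)\cup(P'\times H).\]
The part of this space bounded by $\partial Z''$ is identified with $P''\times H$.

Extend $g$ by the identity outside $\Int Z'$. Let $Y$ be a component of $Z'$, restricted to $H$. So far $g$ is defined on its closed subset $Y_0=(Y\cap f^{-1}(H_0))\cup(Y\cap\partial Z')$. This subset is connected, because the fibres of $Y$ are connected. The first coordinate of $g$ thus sends $Y_0$ into one component of $P'$, and is null-homotopic as a map to $P''$. By Borsuk's homotopy extension theorem it extends to a map $Y\to P''$. Together with $f$, this extends $g$ over $Y$.

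Each component of $Z''$ over $H$ is now mapped into the corresponding component of $P''\times H$, and $g$ is the identity elsewhere over $H$. Since $Z''\subset A_j$, conditions (1) and (2) hold. The $j$-handles are disjoint, so this completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bundle}]
We use Ferry's domination theorem \cite{Fe}, which rests on \cite{CF}. Given $M^m$, $m\ge5$, and $\varepsilon>0$, there is $\beta>0$ with the following property. If $E$ is a closed connected $m$-manifold, and $g:M\to E$, $u:E\to M$ are maps with $ug$ $\beta$-close to the identity, then $u$ is $\varepsilon$-close to a homeomorphism.

Fix $A\subset O$ and apply Lemma \ref{model}. By (1), $g$ has degree one modulo $2$, so it is onto. Cover $E$ by open sets whose preimages have diameter less than $\delta$. Pick a point $x_i$ in each preimage and a subordinate partition of unity $\rho_i$. Embed $M$ in a Euclidean space, and let $u$ be $\sum\rho_ix_i$ followed by the normal retraction onto $M$. If $\delta$ is small, $ug$ is $\beta$-close to the identity. We get a homeomorphism $u':E\to M$ with $u'g$ as close to the identity as we wish.

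On the fixed open set $M-A$, the map $u'g$ is an embedding close to the inclusion. By \cite{EK}, it agrees near $M-O$ with a homeomorphism $w$ of $M$ close to the identity. Put $h=(u')^{-1}w$. Then $h=g$ near $M-O$. Finally, for $x\in M$ write $h(x)=g(x')$. Then $w(x)=u'g(x')$, so $x'$ is close to $x$, and $\pi h(x)=f(x')$ is close to $f(x)$.
\end{proof}

\section{Smooth structures in codimension at most 3}

\begin{proposition}\label{smooth}
Statement (2) of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
If $f$ is $d$-thin, the $(m-d-1)$-skeleton of a generic triangulation of $M$ misses $C$. Apply Proposition \ref{bundle} with $O$ its complement. When $d=0$, we may take instead for $O$ the interior of a disc containing $C$. The image of this disc is a contractible smooth manifold bounded by $S^{m-1}$. As $m\geq5$, it is a disc, and so $M$ is the connected sum of $E$ with a homotopy sphere.

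For the converse, regard $M$ as a smoothing $\Theta$ of $E$. We use the following results of \cite[Essays I, IV, V]{KS}, valid in dimension at least $5$. Concordance classes of smoothings correspond to $[E,\Top/O]$, concordant smoothings are diffeomorphic, and a concordance given near a closed set extends. The relative product structure theorem also holds.

The class of $\Theta$ is trivial on the $(m-d-1)$-skeleton. Since $m-d\ge5$ and $\pi_5(\Top/O)=\pi_6(\Top/O)=0$, it is trivial on the $(r-1)$-skeleton, where $r=\max(m-d,7)$. Take a handle decomposition of $E$, and let $E_i$ be the union of the handles of index at most $i$. We may assume that $\Theta$ is standard near $E_{r-1}$.

Call a smoothing $\Theta$ of a smooth manifold $V$ \emph{good} if the identity $\iota:V_\Theta\to V$ is smooth and its critical set lies in countably many submanifolds $S_a$, of codimension at least $r$, on which $\iota$ is an immersion. A generic smooth map $\psi:V'\to V$ is transverse to $\iota$ and to all $\iota|_{S_a}$. The fibre product $V'\times_VV_\Theta$ is then a smooth manifold which projects homeomorphically onto $V'$. It defines a good smoothing $\psi^*\Theta$ of $V'$. A generic homotopy of $\psi$ gives a concordance.

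Suppose that $\Theta$ is good on an open regular neighborhood $V$ of $E_{i-1}$, with $i\geq r$. We make it good near $E_i$. Choose $\psi:V\to V$ homotopic to the identity which, near the attaching region $S^{i-1}\times D^{m-i}$ of each $i$-handle, factors through the projection to $S^{i-1}$. Take $\psi$ generic among such maps. After shrinking $V$ and changing $\Theta$ by a concordance, we may replace $\Theta|_V$ by $\psi^*\Theta$. Near the attaching region, $\Theta$ is now the product of a good smoothing $S'$ of $S^{i-1}$ with the standard structure on the other factors.

By the product structure theorem, we may assume that $\Theta$ is $D'\times\Int D^{m-i}$ on the handle, where $D'$ is a smoothing of $D^i$ with boundary $S'$. Since $i\geq7$, there is a diffeomorphism $\gamma:D^i\to D'$, which we take to be a product near the boundary. Put
\[ \kappa(z)=\lambda(|z|)\,\gamma(z/|z|),\]
where $\lambda$ is flat at $0$, has positive derivative elsewhere, and is the identity near $1$. This is the flat cone used in \cite{AF}.

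Since $S'$ is good, $\kappa$ is a smooth homeomorphism of the standard disc, and transporting the standard structure by $\kappa$ gives a good smoothing of $D^i$. By the Alexander trick, this smoothing is isotopic to $D'$ relative to the boundary. Substituting it for $D'$ and extending the concordance completes the inductive step.

In the end we have a smooth homeomorphism $\iota:M\to E$ whose critical set lies in countably many submanifolds $S_a$ of dimension at most $d<n$, each immersed by $\iota$. A generic small perturbation $\pi'$ of the bundle projection is a submersion. By Tougeron's theorem \cite[Chapter VII, \S2]{GG}, the restrictions $\pi'\iota|_{S_a}$ have discrete fibres. Hence $\pi'\iota$ is $d$-thin.
\end{proof}

\section{Reduction to one critical point}

In this section $d=0$. Both $C$ and $\Delta$ miss the codimension one skeleta of generic fine triangulations. So each of them lies in the interiors of finitely many small disjoint discs.

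Let $p$ be a map from a closed $m$-manifold to $N$, and let $D\subset N$ be a disc. A compact region $A$ is a \emph{box} over $D$ if, near $\partial A$, the map $p$ is a smooth submersion and $A$ is the restriction to $D$ of a tube. Nothing is required of $p$, or of the smooth structure, further inside. Thus $\partial A$ has two faces, a bundle over $D$ and a bundle over $\partial D$. Identify $D$ with a round disc centred at $0\in\R^n$. Near $\partial A$, the radial field $\sum y_i\,\partial/\partial y_i$ lifts to a field $\xi$ which points out of $A$ along both faces.

The next lemma is the usual cone construction (compare \cite{AF,FP}).

\begin{lemma}\label{cone}
Suppose that $p$ is a smooth submersion outside a box $A$, and that $\partial A$, with its corner rounded, is diffeomorphic to $S^{m-1}$. Then every manifold obtained by replacing $A$ with $D^m$ maps to $N$ with at most one critical point, which is cone-like.
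\end{lemma}
\begin{proof}
Round the corner transversally to $\xi$. The flow of $\xi$ gives a collar $S^{m-1}\times(-\varepsilon,\varepsilon)$ on which $p(s,t)=e^tp(s)$. This formula defines a submersion on all of $S^{m-1}\times\R$. So we may extend $p$ over $D^m$ by $z\mapsto\exp(1-|z|^{-2})\,p(z/|z|)$.
\end{proof}

\begin{proposition}\label{one}
If $k\ne4$ and $f$ is $0$-thin, then $\varphi(M,N)\le1$.
\end{proposition}
\begin{proof}
For $k\le3$, $M$ is obtained from a smooth bundle by regluing a disc, which we may take to be a box. Lemma \ref{cone} then applies.

Let $k\geq5$. Apply Proposition \ref{bundle} with $O$ the interior of a disc $B_M\subset M$. Since $c=n$, the construction of Lemma \ref{model} takes place only over the $n$-handles $H$. By the smooth case of Proposition \ref{alex}(2), the structure group of $Z'$ over $\partial H$ reduces to $\Diff_\partial(B)$, for a union $B$ of discs $B_i\subset P'$. We choose the topological trivialization of this bundle to be smooth outside $B$.

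Then $E$ is smooth outside the sets $B_i\times\Int H$. Pick distinct points $y_i\in\Int H$, and extend the smooth bundle structure of $B_i\times\partial H$ over $H-\{y_i\}$. We obtain a smoothing of $E$ outside finitely many sets $K_i=B_i\times\{y_i\}\subset h(O)$. For this smoothing $\pi$ is a submersion, and $h$ is a diffeomorphism near $M-O$.

Each $K_i$ has small neighborhoods which are boxes with fibre $D^k$. We join them as in \cite[Section 5]{AF}. Connect the $K_i$ by generic arcs in $h(O)$, in the pattern of a tree. Since $n\ge3$, their projections form an embedded tree in $N$. Along each arc choose a smooth subbundle of $k$-discs, contained in $h(O)$ and matching the boxes at the two ends. Thickening, we get one box $A\subset h(O)$ which contains all the $K_i$ and is a topological $D^k$-bundle over a disc.

The region between $\partial A$ and $h(\partial B_M)$ is a smooth simply connected $h$-cobordism, hence a product. Thus $E-\Int A$ is diffeomorphic to $M-\Int B_M$, and Lemma \ref{cone} applies.
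\end{proof}

In dimension $4$ the smooth case of Proposition \ref{alex}(2) is not available. We shall instead produce a critical point which need not be cone-like. The handle slides in the next proof come from the proof of the cork theorem \cite{CFHS,Ma}. They were used to consolidate corks in \cite{MS}.

\begin{lemma}\label{cork}
Let $X$ be a compact simply connected smooth $4$-manifold, and let $P_i\subset P_i'\subset P_i''$, $1\le i\le l$, be null chains in $\Int X$. Then there is a compact simply connected submanifold $X'\subset\Int X$, null-homotopic in $X$ and with a $2$-dimensional spine, into which each $P_i$ can be moved by an isotopy of $X$.
\end{lemma}
\begin{proof}
Take a handle decomposition of $P_i'$ without $4$-handles, and let $\gamma$ be the cocore of a $3$-handle. In the universal cover of the relevant component of $P_i'$, the preimage $\widetilde P$ of $P_i$ consists of compact null-homotopic pieces. So a lift of $\gamma$ has zero intersection modulo $2$ with every $3$-cycle of $\widetilde P$. By duality, its endpoints lie in the same component of the complement of $\widetilde P$. Thus $\gamma$ can be homotoped off $P_i$.

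Homotopy implies isotopy for arcs in dimension $4$. Hence $P_i$ can be moved off all the cocores, and then into any neighborhood of the $2$-skeleton $K_i$ of $P_i'$.

Join the components of the abstract disjoint union of the $K_i$ by arcs, in the pattern of a tree, and then cone off the $1$-skeleton. We get a simply connected $2$-complex $K$. Since the components of the $K_i$ are null-homotopic in $X$, their inclusions extend to a null-homotopic map $K\to X$. In general position this map has finitely many double points. So a regular neighborhood $Y$ of its image is homotopy equivalent to the wedge of $K$ with some circles.

Decompose $X$ into handles of positive index relative to $Y$, and add the $1$-handles to $Y$. The result $Y_1$ is again homotopy equivalent to the wedge of $K$ with circles, say $x_1,\dots,x_g$. The free group $\pi_1(Y_1)$ is normally generated by the attaching circles of the $2$-handles. Moreover $\partial Y_1$ is connected and $\pi_1(\partial Y_1)\to\pi_1(Y_1)$ is onto.

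Introduce $g$ cancelling pairs of $2$- and $3$-handles. Slide the new $2$-handles over the old ones until they are attached along loops representing $x_1,\dots,x_g$. Let $X'$ be the union of $Y_1$ with the new $2$-handles. Then $K\to X'$ is a homotopy equivalence, so $X'$ has the required properties.
\end{proof}

\begin{proposition}\label{four}
If $k=4$, $f$ is $0$-thin and $F$ is simply connected, then $\varphi(M,N)\le1$.
\end{proposition}
\begin{proof}
Call a box \emph{simple} if it is the restriction, to a disc containing $\Delta$ in its interior, of a tube for $f$ with simply connected regular fibre. The preimage of any such disc is simple. We claim that every simple box $A$ contains another one, $A'$, such that $A'\subset\Int B\subset B\subset\Int A$ for some disc $B\subset M$.

Let $D$ be the base of $A$ and $X$ its regular fibre. Cover $\Delta$ by the interiors of small disjoint discs $D_i\subset\Int D$. By Proposition \ref{local}, over each $D_i$ there are three nested tubes in $\Int A$ whose fibres form a null chain. Let $Z_i$ be the smallest, with fibre $P_i$. Join a regular value to the $\partial D_i$ by arcs which meet only at that value, and trivialize $A$ over these arcs. The null chains then lie in $X$, and Lemma \ref{cork} gives $X'\subset X$.

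Running the $i$-th isotopy along the $i$-th arc, we extend $X'$ to a subbundle over the arcs which contains $P_i$ at the $i$-th end. Since $A-\Int Z_i$ is a trivial bundle over $D_i$, this subbundle extends over $D_i$ to a tube containing $Z_i$. We obtain a simple box $A'$ with fibre $X'$, over a regular neighborhood of the union of the arcs and the $D_i$.

By Lemma \ref{equiv}, the $2$-dimensional spine of $X'$ is a deformation retract of $A'$. By van Kampen's theorem, $\partial A'$ is simply connected. The $h$-cobordism theorem then shows that $A'$ is a regular neighborhood of this spine. The spine is null-homotopic in $A$ and $m\ge9$, so general position gives the disc $B$. This proves the claim.

Iterating, we get simple boxes $A_1\supset A_2\supset\cdots$. Their intersection $A_\infty$ contains $C$ and is an intersection of nested discs. Hence $M-A_\infty$ is diffeomorphic to $M-\{x_0\}$, in such a way that the sets $A_a-A_\infty$ become a basis of punctured neighborhoods of $x_0$.

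We next make the bases concentric. Identify the base of $A_1$ with the unit disc, and suppose that the base of $A_a$ is the round disc of radius $1/a$. Let $\theta_t$ be an isotopy, supported in its interior, which carries the base of $A_{a+1}$ to the round disc of radius $1/(a+1)$. Take a trivialized thin collar of the face of $A_a$ which fibres over the base. Let $\rho$ be a function of the collar coordinate, equal to $0$ near this face and to $1$ beyond the collar. On $A_a$, replace $f(x)$ by $\theta_{\rho(x)}(f(x))$. This creates no critical points.

These modifications are locally finite on $M-A_\infty$. They yield there a submersion $p$, for which $A_a$ is a box over the round disc of radius $1/a$.

Let $\rho_a$ be a smooth function which increases from $0$ to $1$ along the field $\xi$, across a thin inner collar of $\partial A_a$, and is locally constant elsewhere. The map $\rho_ap:A_1-A_\infty\to\R^n$ extends smoothly over $x_0$ by zero. Choose $\varepsilon_a>0$ with sum $1$, decreasing so fast that $\sum\varepsilon_a\rho_ap$ converges with all derivatives. The sum is $\lambda p$, where $\lambda=\sum\varepsilon_a\rho_a$ is positive off $x_0$ and equals $1$ near $\partial A_1$. Extending it by $p$, we get a smooth map $M\to N$.

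It remains to check that $\lambda p$ is a submersion on the collars. Where $p=0$, we have $d(\lambda p)=\lambda\,dp$. Elsewhere $p/|p|$ is a submersion, and $d(\lambda p)(\xi)=(\lambda+\xi\lambda)p$ is a non-zero radial vector. So $x_0$ is the only possible critical point.
\end{proof}

\section{Examples}\label{examples}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Put $l=n-d$. Then either $l=k\geq2$, or $l=k+2$ and $k\in\{1,3,7\}$. We first construct a map $M_0^{k+l}\to T^l$ with finitely many critical points, such that $\pi_1(M_0)=\Z^l$ and $\chi(M_0)\ne0$.

If $l=k+2$, the suspension of a Hopf map gives a map $S^{2k+2}\to S^{k+2}$ with two critical points \cite[Section 6]{AF}. Let $M_0$ be its fibre sum with $S^k\times T^{k+2}$. Then $\chi(M_0)=2$ and $\pi_1(M_0)=\Z^l$.

If $l=k$, we use a singularity of the kind considered in \cite{FP}. In local coordinates $(x,u)$ on $S^k\times T^k$, take $W_0=\{|x|\le2,\ |u|\le1\}$ with its two sections $x=0$ and $x=u$. Embed $W_0$ in $S^k\times S^k$ around the crossing point of the two factors, so that the factors meet it in these sections. Replace $W_0$ in $S^k\times T^k$ by $W=S^k\times S^k-\Int W_0$. The result $M_0$ is a connected sum, with $\chi(M_0)=\pm2$ and $\pi_1(M_0)=\Z^k$.

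The two factors meet $W$ in disjoint discs, and the normal framings of their boundaries extend over them. So the projection to $T^k$ extends as a submersion over tubular neighborhoods of these discs. The rest of $W$ is a box. It is the complement of a regular neighborhood of $S^k\vee S^k$ in $S^k\times S^k$, hence a disc, and Lemma \ref{cone} applies.

In both cases the product map $M=M_0\times T^d\to T^n$ is $d$-thin. Suppose that $M$ is a topological bundle over $T^n$. The induced map $\Z^n\to\Z^n$ has image of finite index, so it is injective. The universal cover of $M$ is then homotopy equivalent to a component of the fibre. So the universal cover of $M_0$ has finitely generated homology. This forces $\chi(M_0)=0$, a contradiction.
\end{proof}

\begin{remark}
The condition on the fibres cannot be dropped from the definition of thin maps. For $m=2a\geq4$, collapsing $S^a\vee S^a$ gives a smooth map $(S^k\times T^n)\sharp(S^a\times S^a)\to T^n$ with an $a$-dimensional critical set. Take $k\ge2$ and $n$ large. Then $a\le d(m,n)$, yet the argument above shows that the source is not a bundle over $T^n$.
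\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Put $n=k+4$, $m=2k+4$ and $i=m/4$. Since $2i>k$, the rational Pontryagin class $p_i$ vanishes on $BSO(k)$. It thus lifts to a class $\bar p_i\in H^m(BS\Top(k),BSO(k);\Q)$. Weiss \cite{W2} proved that, for large even $k$, the class $p_i$ is non-zero on $\pi_m(BS\Top(k))$. So $\bar p_i$ is non-zero on some element $\alpha$ of
\[
\pi_m(BS\Top(k),BSO(k))\cong\pi_{m-1}(\Top(k)/O(k))\cong\pi_{n-1}B\Diff_\partial(D^k).
\]
The last isomorphism is Morlet's \cite[Essay V]{KS}. Under it, $\alpha$ is a fibrewise smoothing of $D^k\times S^{n-1}$, standard near the boundary. Together with $S^{k-1}\times D^n$, it reduces the vertical microbundle of $D^k\times D^n$ to a vector bundle along the boundary, and this reduction has class $\pm\alpha$. It also makes $\partial(D^k\times D^n)$ a homotopy sphere, which depends additively on $\alpha$. Passing to a multiple, we may assume that this sphere is standard.

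Let $F$ be the connected sum of many copies of $S^{k/2}\times S^{k/2}$. Let $W$ be the complement of the interior of a disc in $F$, and embed $D^k$ in $\Int W$. By \cite{GRW1,GRW2}, the rational cohomology of $B\Diff_\partial(W)$ vanishes in odd degrees in the stable range, so in degree $n-1$. After passing to a further multiple, the image of $\alpha$ in $B\Diff_\partial(W)$ is therefore framed null-bordant.

We obtain a closed connected stably parallelizable manifold $N^n$ and a smooth $F$-bundle over $N-\Int D^n$, whose restriction to the boundary is induced by $\alpha$. Glue in $(F-\Int D^k)\times D^n$ and apply Lemma \ref{cone}. This gives a closed oriented manifold $M$ and a map $M\to N$ with at most one critical point, which is cone-like.

By the Alexander trick, $M$ is homeomorphic to the topological $F$-bundle obtained by gluing in $D^k\times D^n$. The vertical microbundle of this bundle is a vector bundle outside $D^k\times D^n$. As $N$ is stably parallelizable,
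\[ \langle p_i(M),[M]\rangle=\pm\langle\bar p_i,\alpha\rangle\neq0.\]
On the other hand, the tangent bundle of any smooth bundle $E^m\to N$ is stably equivalent to a vector bundle of rank $k$, so $p_i(E)=0$. Connected sums with homotopy spheres do not change Pontryagin numbers. Hence $M$ is not such a sum, and in particular $\varphi(M,N)=1$.
\end{proof}

\end{document}
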